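\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{que}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\aout}{\mathsf{out}}
\newcommand{\apay}{\mathsf{pay}}
\newcommand{\ain}{\mathsf{in}}

\title{The folk theorem for finitely repeated games is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finitely repeated games in which players see each other's actions, but not the lotteries behind them, and have no public randomization.
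Smith (Econometrica~'95) found a necessary and sufficient condition for the perfect folk theorem when mixtures are observable, and Gossner (IJGT~'95) found a sufficient condition when they are not.
We give a necessary and sufficient condition for full-dimensional games with unobservable mixtures, and we prove that no such condition can be effective.
For three players, no algorithm decides whether the folk theorem holds, for subgame-perfect or for Nash equilibrium, and none approximates the limit set of equilibrium payoffs.
For payoffs in $\Z+\Z\sqrt[3]{2}$ this rests only on Matiyasevich's theorem.
For integer payoffs it follows from the recently announced negative solution of Hilbert's tenth problem over $\Q$.
With two players our condition is decidable.
\end{abstract}

\tableofcontents

\section{Introduction}
We ask which games obey the folk theorem when they are repeated a finite number of times.
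The folk theorem holds for a game if, as the horizon grows, average equilibrium payoffs fill the set of feasible and individually rational payoffs.
With a finite horizon this can fail: in the prisoner's dilemma, backward induction leaves only repeated defection.

Benoit and Krishna~\cite{BK85} showed that the unraveling stops if every player has two different Nash payoffs in the stage game, because the last rounds can then serve as a reward.
This condition is not necessary.
A player who can be rewarded can be made to change her action, and this may create a reward for someone else.
Such a chain of rewards is easy to follow when each player can verify the mixtures chosen by the others.
In the usual definition of a repeated game, however, only realized actions are seen.
This leads to three questions.

\begin{que}\label{q:char}
Which stage games satisfy the subgame-perfect folk theorem when mixtures are unobservable?
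\end{que}
\begin{que}\label{q:dec}
Can one tell from the payoff matrices whether the folk theorem holds, or compute the limit set of equilibrium payoffs?
\end{que}
\begin{que}\label{q:pub}
Do observable mixtures and public randomization change this limit, or do they only simplify proofs?
\end{que}

Smith~\cite{Smi95} treated pure actions and observable mixtures.
Under a dimensionality assumption, he showed that the folk theorem holds exactly when the game has \emph{recursively distinct Nash payoffs}; see~\cite{DJ18} for a correction to the proof.
The recursion has at most one step per player, so the condition is decidable.
Demeze-Jouatsa~\cite{DJ20} later described the limit set of every game in that setting.

For unobservable mixtures, Gossner~\cite{Gos95} proved the folk theorem for full-dimensional games in which every player has two different stage Nash payoffs.
To our knowledge, no counterpart of Smith's theorem has been found for this model.

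\subsection{Our results}
Our main result answers Question~\ref{q:dec} in the negative.

\begin{thm}[Informal version of Theorem~\ref{thm:three} and Corollary~\ref{cor:undec}]
No algorithm decides whether the finite repetitions of a given three-player game satisfy the folk theorem.
This remains true under the promise that one of the following holds:
\begin{itemize}
\item subgame-perfect equilibria approximate every feasible and individually rational payoff;
\item every Nash equilibrium of every repetition holds players $2$ and $3$ to their minmax payoffs.
\end{itemize}
\end{thm}

We prove this for payoffs in $\Z+\Z\sqrt[3]{2}$ from Matiyasevich's theorem, with a fixed number of actions.
For integer payoffs we give a reduction from Hilbert's tenth problem over $\Q$, whose undecidability is proved in two recent preprints~\cite{OAI26,BB26}.
Nothing else in the paper depends on those preprints.

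The obstruction already appears in small games.
We exhibit a family of $3\times4\times8$ games, with payoffs affine in $t\in[0,1]$, for which the folk theorem holds exactly when $t$ is a rational number with odd denominator (Corollary~\ref{cor:line}).
Hence no finite system of polynomial inequalities in the payoffs, even with quantifiers, can play the role of Smith's condition.
At $t=1/2$, public randomization and observable mixtures each enlarge the limit set (Corollary~\ref{cor:pub}), which answers Question~\ref{q:pub}.

Question~\ref{q:char} still has an exact answer.
We attach to each stage game an additive subgroup of payoff space, its \emph{incentive group} (Definition~\ref{def:group}).

\begin{thm}[Informal version of Theorem~\ref{thm:general}]
A full-dimensional game satisfies the perfect folk theorem if and only if no coordinate vanishes on its incentive group.
\end{thm}

\paragraph{Two-player games}
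With two players this condition says that the stage game has at least two Nash payoff vectors (Theorem~\ref{thm:two}).
Three is therefore the least number of players for which the perfect folk theorem is undecidable among full-dimensional games.

\paragraph{Scope}
Payoffs are undiscounted throughout.
Like the games that separate Smith's condition from that of Benoit and Krishna, our hard instances have ties in their payoffs.
We determine their limit sets exactly, but we do not describe the limit set of every game for which the folk theorem fails.

\paragraph{Roadmap}
After an outline of the methods and of related work, Section~\ref{sec:prelim} fixes the model.
Sections~\ref{sec:two},~\ref{sec:three} and~\ref{sec:general} state the results for two players, three players and any number of players.
The proofs are in the appendices, beginning with the general criterion, on which the other results depend.

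\subsection{Our techniques: the arithmetic of continuation payoffs}
A player who is asked to play a pure action only needs a large enough threat.
A player who is asked to mix must be made \emph{exactly} indifferent, so the precise values of the available continuation payoffs matter.
Equilibria can be played one after another, and so these values have an additive structure.

\begin{lmm}[Informal version of Lemma~\ref{lmm:group}]
The differences between total equilibrium payoffs of equal horizon form a group, which is the incentive group.
Any finite subset of it can be offered, up to a common translation, as a menu of continuation payoffs.
\end{lmm}

We design games in which this group starts out as $\Z\times\{0\}\times\{0\}$.
Player~$1$ can then be paid any integer, while players $2$ and $3$ must play myopic best replies.
Suppose that player~$2$ uses a mixture $\beta$.
Integer payments that depend on the realized actions can shift the expected payoff of each action of player~$1$ by any element of $M(\beta)=\sum_b\Z\beta_b$, and by nothing else.
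Indifference thus becomes a requirement that certain linear forms in $\beta$ belong to $M(\beta)$.
Meanwhile, possible deviations of player~$3$ impose quadratic equations on $\beta$.

\begin{prop}[Informal version of Proposition~\ref{prop:lock}]
Given linear forms and quadratic equations, one can build a game that satisfies the folk theorem exactly when some $\beta$ solves the equations and sends all the forms into $M(\beta)$.
\end{prop}

Membership in $M(\beta)$ can express rationality.
If $\beta_b/2\in M(\beta)$ for all coordinates but one, then $M(\beta)/2M(\beta)$ is cyclic.
So $M(\beta)$ has rank one and $\beta$ is rational.
One more coordinate and one irrational coefficient let us express integrality as well.

For the converse direction, we show that the limit set is a polytope once every player can be rewarded.
If one of its facets held a player above her minmax, there would be room on that facet to pay the others for punishing her.
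Gossner's statistical test then produces an equilibrium beyond the facet, a contradiction.

\subsection{Further related work}
\paragraph{Terminal rewards}
A final reward phase goes back to~\cite{BK85,BK87}.
Ours is assembled from equilibria of finite repetitions, as in Arthaud's characterization of Nash equilibria with bounded entropy~\cite[Theorem~5.1]{Art23}.
From that work we take the use of such blocks to discipline every player who is not best responding.
The test of Lemma~\ref{lmm:test}, and the idea of letting punishers play any equilibrium of the game with rewards for passing it, are due to Gossner~\cite{Gos95}.

\paragraph{Other folk theorems}
Gonz\'alez-D\'iaz~\cite{GD06} gives an analogue of Smith's condition for Nash equilibrium, working mainly with observable mixtures.
H\"orner and Renault~\cite{HR23} treat imperfect public monitoring under a strengthening of the assumptions of~\cite{BK85}.
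Fudenberg and Maskin~\cite{FM91} showed that the discounted infinite-horizon folk theorem does not need public randomization, in contrast with Corollary~\ref{cor:pub}.

\paragraph{Hardness in games}
Encoding polynomial equations in three-player equilibria is well established~\cite{Dat03}, as is adding an outside option that absorbs all unwanted equilibria~\cite{CS08}.
We use both ideas.
On their own they give decidable problems over the reals; the new ingredient is the arithmetic constraint that comes from repetition.
Borgs et al.~\cite{BCI10} show that minmax values of three-player games are \textsf{NP}-hard to approximate, whereas in our games they are all zero.
Undecidability is known for equilibria with payoff constraints in multiplayer stochastic games~\cite{UW11}, where states and an infinite horizon are used to simulate a machine.

\section{Preliminaries}\label{sec:prelim}
A stage game $G$ has players $1,\dots,m$, finite action sets $S_i$, and a payoff function $u:S\to\R^m$ on $S=\prod_iS_i$.
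Functions on $S$ are extended to profiles $\alpha=(\alpha_i)_i$ of independent mixed actions by taking expectations.
For $w:S\to\R^m$, we write $G+w$ for the game with payoff function $u+w$, and $\NE(G+w)$ for its set of Nash equilibrium payoff vectors.
Inequalities between vectors are coordinatewise, and $0\in\N$.

\begin{defi}
The \textbf{minmax} of player $i$ is $v_i=\min_{\alpha_{-i}}\max_{s_i}u_i(s_i,\alpha_{-i})$.
Let $F=\operatorname{conv}u(S)$ and $F^*=\{x\in F: x\ge v\}$.
The game is \textbf{full} if $F^*$ has nonempty interior in $\R^m$.
\end{defi}

In the repeated game $G^n$, the game $G$ is played $n$ times, and the realized action profile is announced after each round.
A strategy maps each history of realized profiles to a mixed action.
Let $E_n$ and $N_n$ be the sets of expected \emph{total} payoff vectors of the subgame-perfect and the Nash equilibria of $G^n$, with $E_0=N_0=\{0\}$.
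A player secures her minmax in each round by best responding, so $E_n\subseteq N_n\subseteq nF^*$.

\begin{defi}
The \textbf{perfect folk theorem} holds for $G$ if $E_n/n\to F^*$ in Hausdorff distance.
The \textbf{Nash folk theorem} holds if $N_n/n\to F^*$.
\end{defi}

The first property implies the second.
The sets $E_n/n$ always converge (Lemma~\ref{lmm:basic}), and we denote their limit by $E^*$.

\begin{defi}\label{def:group}
Fix $e\in\NE(G)$ and let $\Gamma_0=\{0\}$.
Let $\Gamma_{k+1}$ be the additive subgroup of $\R^m$ generated by $\Gamma_k$ and the vectors
\[
x-e,\qquad x\in\NE(G+w),\quad w:S\to\Gamma_k .
\]
The \textbf{incentive group} of $G$ is $\Gamma=\bigcup_k\Gamma_k$.
Player $i$ is \textbf{responsive} if $\gamma_i\ne0$ for some $\gamma\in\Gamma$.
\end{defi}

Lemma~\ref{lmm:group} shows that $\Gamma$ does not depend on $e$.
Since $S$ is finite,
\begin{equation}\label{eq:closed}
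\NE(G+w)\subseteq e+\Gamma\qquad\text{for every }w:S\to\Gamma.
\end{equation}

\subsection{Computational model}
Put $\theta=\sqrt[3]{2}$.
An algorithm receives a game as a table of payoffs, each a rational number or a number $p+q\theta$ given by $p,q\in\Q$.
Multiplying all payoffs by a common denominator affects neither folk theorem.
We use the following results.
\begin{itemize}
\item \textbf{Tarski}~\cite{Tar51}. First-order sentences about the ordered field $\R$ are decidable. Every subset of $\R$ defined by a first-order formula with real parameters is a finite union of points and intervals.
\item \textbf{Davis, Putnam, Robinson and Matiyasevich}~\cite{Mat70,Dav73}. Every recursively enumerable subset of $\N$ equals $\{t:\exists y\in\N^k,\ R(t,y)=0\}$ for some integer polynomial $R$.
\item \textbf{Hilbert's tenth problem over $\Q$}~\cite{OAI26,BB26}. No algorithm decides whether an integer polynomial in any number of variables has a rational zero. This is used only for the last assertion of Corollary~\ref{cor:undec}.
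\end{itemize}

\section{Two-player games}\label{sec:two}
With two players, the ability to reward one of them is enough to reward the other.
The proof is in Appendix~\ref{app:two}.

\begin{thm}\label{thm:two}
A full two-player game $G$ satisfies the perfect folk theorem if and only if $\NE(G)$ has more than one element.
\end{thm}

By Tarski's theorem this condition is decidable.
It is weaker than Gossner's, since the two equilibria may give one of the players the same payoff.

\section{Three-player games}\label{sec:three}
Let $D$ be the set of nonnegative rational numbers with odd denominator.
All statements of this section are proved in Appendix~\ref{app:three}.

\begin{thm}\label{thm:three}
Given $k,d\ge1$ and $P\in\Z[y_1,\dots,y_k]$ of degree at most $d$, one can compute two full three-player games $G_P$ and $H_P$ with the following properties.
Their minmax vector is $0$, their numbers of actions depend only on $k$ and $d$, and their payoffs lie in $[-1,2]$.
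The payoffs of $G_P$ are in $\Q$, and those of $H_P$ are in $\Q+\Q\theta$.

Call $G_P$ \emph{open} if $P$ has a zero in $D^k$, and call $H_P$ \emph{open} if $P$ has a zero in $\N^k$.
For each of the two games:
\begin{itemize}
\item if it is open, both folk theorems hold and $(0,1,1)\in E^*$;
\item if it is not open, then $E_n=N_n=\{0,1,\dots,n\}\times\{0\}\times\{0\}$ for all $n$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:undec}
Consider full three-player games.
\begin{enumerate}
\item For payoffs in $\Z+\Z\theta$, it is undecidable whether the perfect folk theorem holds, and undecidable whether the Nash folk theorem holds. This is so even for some fixed numbers of actions.
\item For payoffs in $(\Q+\Q\theta)\cap[-1,2]$, no algorithm outputs a finite subset of $\Q^3$ within Hausdorff distance $1/3$ of $E^*$ in the maximum norm.
\item For integer payoffs, Hilbert's tenth problem over $\Q$ reduces to each of the two decision problems. By~\cite{OAI26,BB26}, both are therefore undecidable.
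\end{enumerate}
\end{cor}

\paragraph{No finite criterion}
For fixed numbers of actions, the conditions of Benoit and Krishna, Smith and Gossner are first-order formulas in the payoffs.
No such formula is necessary and sufficient in our model.

\begin{cor}\label{cor:line}
There is a family $(G_t)_{t\in[0,1]}$ of full $3\times4\times8$ games, with payoffs affine in $t$, such that each folk theorem holds for $G_t$ if and only if $t\in D$.
In particular, the $3\times4\times8$ games that satisfy either folk theorem do not form a semialgebraic set.
\end{cor}

\paragraph{Public randomization and observable mixtures}
Public randomization means that all players see an independent uniform draw from $[0,1]$ before each round.
Mixtures are observable if the mixed actions are announced along with the realized ones.

\begin{cor}\label{cor:pub}
Every Nash equilibrium of every repetition of $G_{1/2}$ gives players $2$ and $3$ payoff $0$.
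With public randomization, or with observable mixtures, every repetition of even length has a subgame-perfect equilibrium in which both have average payoff $1/2$.
\end{cor}

\section{General case}\label{sec:general}
The following criterion is proved in Appendix~\ref{app:general}.

\begin{thm}\label{thm:general}
For a full game $G$ with any number of players, the following are equivalent.
\begin{enumerate}
\item The perfect folk theorem holds.
\item Every player is responsive.
\item For every player $i$, some finite repetition of $G$ has two subgame-perfect equilibria with different payoffs for $i$.
\end{enumerate}
\end{thm}

For each fixed horizon, the property in the third condition is a first-order sentence over $\R$.
So if the perfect folk theorem holds for a full game, a search over horizons will confirm it.
Together with the reduction proving Corollary~\ref{cor:undec}, this shows that for payoffs in $\Z+\Z\theta$ the problem is complete for the recursively enumerable sets.

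\appendix
\section{Technical lemmas}
The first lemma collects standard facts.

\begin{lmm}\label{lmm:basic}
\begin{enumerate}
\item $E_{n+1}=\bigcup_{w:S\to E_n}\NE(G+w)$.
\item Let $w:S^L\to E_n$. The game in which $G$ is played $L$ times, and $w$ is then paid as a function of the history, has a subgame-perfect equilibrium. Its total payoff lies in $E_{L+n}$.
\item $E_n+E_{n'}\subseteq E_{n+n'}$.
\item $E_n/n$ converges in Hausdorff distance to the set $E^*=\overline{\bigcup_{k\ge1}E_k/k}$, which is compact and convex.
\end{enumerate}
\end{lmm}
\begin{proof}
Part 1 is the one-shot deviation principle.
Part 2 follows from it by backward induction and Nash's theorem.
For part 3, play one equilibrium and then the other, regardless of what happened in the first.

For part 4, let $x\in E_k$ and write $n=qk+r$ with $0\le r<k$.
Then $qx+re\in E_n$, so the distance from $x/k$ to $E_n/n$ tends to $0$.
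The set $E^*\subseteq F$ is compact, so it has a finite $\varepsilon$-net of such points $x/k$ for every $\varepsilon>0$.
Since $E_n/n\subseteq E^*$, convergence follows.
If $x\in E_k$ and $y\in E_l$, then $lx+ky\in E_{2kl}$.
Hence the closed set $E^*$ contains the midpoint of any two of its points, and is convex.
\end{proof}

The second lemma is a version of Gossner's test~\cite{Gos95}.
Fix a player $i$ and a profile $\alpha^*_{-i}$ attaining the minimum that defines $v_i$.
For $j\ne i$ and $\nu\in\R^S$, let
\[
(T_j\nu)(s)=\alpha^*_j(s_j)\sum_{s'_j\in S_j}\nu(s'_j,s_{-j}).
\]
Given a history of length $L$ with empirical distribution $\nu$, say that $j$ \textbf{passes} if $\|T_j\nu-\nu\|_\infty\le L^{-1/3}$.

\begin{lmm}\label{lmm:test}
Suppose payoffs lie in $[0,1]$.
\begin{enumerate}
\item If $j$ plays $\alpha^*_j$ independently in every round, she passes with probability at least $1-|S|L^{-1/3}$, whatever the others do.
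\item If every $j\ne i$ passes, the average payoff of $i$ along the history is at most $v_i+m|S|L^{-1/3}$.
\end{enumerate}
\end{lmm}
\begin{proof}
Let $s^1,\dots,s^L$ be the history.
For each $s\in S$,
\[
L(\nu-T_j\nu)(s)=\sum_{t=1}^L\ind{s^t_{-j}=s_{-j}}\bigl(\ind{s^t_j=s_j}-\alpha_j^*(s_j)\bigr).
\]
In part 1 the summands are martingale differences bounded by $1$.
By Chebyshev's inequality, the sum exceeds $L^{2/3}$ in absolute value with probability at most $L^{-1/3}$.
A union bound over $s$ proves part 1.

Each $T_j$ is a stochastic linear map, so it does not increase $\ell_1$ norms.
Let $T$ be the composition of the $T_j$ over $j\ne i$.
Telescoping gives
\[
\|T\nu-\nu\|_1\le\sum_{j\ne i}\|T_j\nu-\nu\|_1\le m|S|L^{-1/3}.
\]
Now $T\nu$ is the product of $\alpha^*_{-i}$ with the $i$th marginal of $\nu$, and under it player $i$ gets at most $v_i$.
\end{proof}

\section{General case proofs}\label{app:general}
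\subsection{The incentive group}
\begin{lmm}\label{lmm:group}
We have $\Gamma=\bigcup_n(E_n-E_n)$.
For every finite $X\subseteq\Gamma$ there are $n$ and $g\in E_n$ with $g+X\subseteq E_n$.
\end{lmm}
\begin{proof}
Let $\Lambda=\bigcup_n(E_n-E_n)$.
It is symmetric, contains $0$, and is closed under addition by Lemma~\ref{lmm:basic}(3), so it is a group.

Let $X=\{x^1,\dots,x^l\}\subseteq\Lambda$, and write $x^j=p^j-q^j$ with $p^j,q^j\in E_{n_j}$.
Put $n=\sum_jn_j$ and $g=\sum_jq^j\in E_n$.
Replacing the summand $q^j$ by $p^j$ shows that $g+x^j\in E_n$.
So the second assertion holds for $\Lambda$, and it remains to prove $\Gamma=\Lambda$.

Suppose $\Gamma_k\subseteq\Lambda$, and let $w:S\to\Gamma_k$ and $x\in\NE(G+w)$.
Choose $n$ and $g$ as above for $X=w(S)$.
Then $x+g\in\NE(G+w+g)\subseteq E_{n+1}$, and also $e+g\in E_{n+1}$.
Thus $x-e\in\Lambda$, and $\Gamma_{k+1}\subseteq\Lambda$.
By induction $\Gamma\subseteq\Lambda$.

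Conversely, suppose $E_n\subseteq ne+\Gamma$, which is true for $n=0$.
For $w:S\to E_n$, the function $w-ne$ takes values in $\Gamma$, so~\eqref{eq:closed} gives $\NE(G+w)\subseteq(n+1)e+\Gamma$.
By Lemma~\ref{lmm:basic}(1), $E_{n+1}\subseteq(n+1)e+\Gamma$.
By induction $\Lambda\subseteq\Gamma$.
\end{proof}

\subsection{The criterion}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
Conditions 2 and 3 are equivalent by Lemma~\ref{lmm:group}.
If player $i$ is not responsive, then $x_i=e_i$ for all $x\in E^*$, and $E^*\ne F^*$ because $G$ is full.
So condition 1 implies condition 2.

Assume now that every player is responsive, and normalize payoffs to lie in $[0,1]$.
For any $K>0$ and each $i$, the group $\Gamma$ has an element whose $i$th coordinate is at most $-K$.
By Lemma~\ref{lmm:group}, there are $n_0$ and
\begin{equation}\label{eq:reward}
g,g^1,\dots,g^m\in E_{n_0}\qquad\text{with}\qquad g^i_i\le g_i-K\quad\text{for all }i .
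\end{equation}

\emph{Step 1: $E^*$ has nonempty interior.}
Take $K=1$ in~\eqref{eq:reward} and let $s\in S$.
Define $w$ to be $g^i$ at profiles that differ from $s$ in coordinate $i$ only, and $g$ elsewhere.
Then $s$ is an equilibrium of $G+w$, so $u(s)+g\in E_{n_0+1}$.
By convexity $E^*$ contains $(F+g)/(n_0+1)$, which has nonempty interior.

\emph{Step 2: $E^*$ is a polytope.}
Let $\mu_i=\min\{x_i:x\in E^*\}$ and $\Pi=\{x\in F:x\ge\mu\}$.
Clearly $E^*\subseteq\Pi$, and we prove equality.
By Step 1, $\Pi$ is the closure of its interior.
It therefore suffices to show $x\in E^*$ when $x_i>\mu_i$ for all $i$ and $x=\frac1\ell\sum_{t=1}^\ell u(s^t)$ for some pure profiles $s^1,\dots,s^\ell$.

Extend the sequence $(s^t)$ periodically and put $p^k=\sum_{t=1}^ku(s^t)$.
Then $p^k_i\ge kx_i-\ell$.
Since $E_k/k\to E^*$ and $\mu_i<x_i$, there is $k_1\ge1$ such that for all $k\ge k_1$ and all $i$, some $y^{i,k}\in E_k$ has $y^{i,k}_i\le kx_i-\ell-1$.
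Take $K=k_1$ in~\eqref{eq:reward}, and define elements of $E_{k+n_0}$ by
\[
q^{i,k}=y^{i,k}+g\quad\text{if }k\ge k_1,\qquad q^{i,k}=ke+g^i\quad\text{if }k<k_1 .
\]
In both cases $q^{i,k}_i\le p^k_i+g_i-1$.

We show by induction that $p^k+g\in E_{k+n_0}$, the case $k=0$ being clear.
Let $w$ equal $q^{i,k}$ at profiles that differ from $s^{k+1}$ in coordinate $i$ only, and $p^k+g$ elsewhere.
A deviation from $s^{k+1}$ gains at most $1$ in $u$ and loses at least $1$ in $w$.
So $s^{k+1}$ is an equilibrium of $G+w$, with payoff $p^{k+1}+g$.
This completes the induction, and $x=\lim_k(p^k+g)/(k+n_0)\in E^*$.

\emph{Step 3: $\Pi=F^*$.}
We know that $\Pi=E^*\subseteq F^*$.
Suppose the inclusion is strict.
Then some interior point of $F^*$ lies outside $\Pi$.
Join it by a segment to an interior point of $\Pi$, and let $x$ be the point where the segment leaves $\Pi$.
The whole segment is interior to $F^*$, so $x$ is interior to $F$, and there is a player $i$ with
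\[
x_i=\mu_i>v_i .
\]
For a set $J$ of players other than $i$, let $x^J$ be obtained from $x$ by adding $r$ to each coordinate in $J$.
Fix $r>0$ so small that every $x^J$ lies in $F$, and hence in $\Pi=E^*$.
Choose $y^{J,n}\in E_n$ with $y^{J,n}=nx^J+o(n)$ as $n\to\infty$.

Put $\delta=r(\mu_i-v_i)/(2m)$ and $L=\lfloor\delta n\rfloor$.
Consider $L$ rounds of $G$ followed by the payment $y^{J,n}$, where $J$ is the set of players $j\ne i$ who pass the test of Lemma~\ref{lmm:test}.
By Lemma~\ref{lmm:basic}(2), this game has a subgame-perfect equilibrium, whose payoff $y$ lies in $E_{L+n}$.

Let $\varepsilon_j$ be the probability that player $j\ne i$ fails the test in this equilibrium.
Her payoff is at most $L+n(x_j+r(1-\varepsilon_j))+o(n)$.
By Lemma~\ref{lmm:test}(1), she could obtain at least $n(x_j+r)-o(n)$ by playing $\alpha_j^*$ throughout.
Hence $\varepsilon_j\le\delta/r+o(1)$.
Every $x^J$ has $i$th coordinate $\mu_i$, so Lemma~\ref{lmm:test}(2) gives
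\[
y_i\le L\Bigl(v_i+\frac{m\delta}{r}\Bigr)+n\mu_i+o(n)=(L+n)\mu_i-\frac{L(\mu_i-v_i)}{2}+o(n).
\]
For large $n$ this is less than $(L+n)\mu_i$.
Since $y/(L+n)\in E^*$, this contradicts the definition of $\mu_i$.
\end{proof}

\section{Two-player games proof}\label{app:two}
\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $\NE(G)=\{e\}$, then $\Gamma=\{0\}$, and the folk theorem fails by Theorem~\ref{thm:general}.

Otherwise $\Gamma$ has a nonzero element $\gamma$.
After renaming the players and changing sign, we may assume $\gamma_1>0$.
By Theorem~\ref{thm:general}, it suffices to show that player $2$ is responsive.
Suppose she is not.
Then $\gamma_2=0$, and by~\eqref{eq:closed} she receives $e_2$ in every equilibrium of $G+w$, for every $w:S\to\Z\gamma$.

First let $s^*$ maximize $u_2$, and take $w(s)=K\ind{s_1=s_1^*}\gamma$ for a large integer $K$.
Then $s^*$ is an equilibrium of $G+w$, so $e_2=\max u_2$.

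Next take $w(s)=\lfloor-Ku_2(s)/\gamma_1\rfloor\gamma$.
The payoff function of player $1$ in $G+w$ is within $C=\max|u_1|+\gamma_1$ of $-Ku_2$.
In an equilibrium she therefore gets at most $-Ke_2+C$.
By deviating to a mixed action that minmaxes player $2$, she would get at least $-Kv_2-C$.
Letting $K\to\infty$ gives $e_2\le v_2$.

Thus $\max u_2\le v_2$, which is impossible in a full game.
\end{proof}

\section{Three-player games proofs}\label{app:three}
\subsection{From locks to games}
For a finite set $B$ and $z\in\R^B$, let $M(z)=\sum_{b\in B}\Z z_b$.
This is a finitely generated subgroup of $\R$.

\begin{defi}
A \textbf{lock} $\mathcal L=(B,\mathcal Q,\Phi)$ consists of a finite nonempty set $B$, a finite family $\mathcal Q$ of matrices in $[-1,1]^{B\times B}$, and a finite nonempty family $\Phi$ of vectors in $[0,1]^B$.
A \textbf{key} is a nonzero vector $z\ge0$ in $\R^B$ such that
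\[
z^\top Qz=0\quad\text{for all }Q\in\mathcal Q,\qquad f\cdot z\in M(z)\quad\text{for all }f\in\Phi .
\]
\end{defi}

A positive multiple of a key is a key, so a key can be normalized to a probability vector.

We now define a game $G(\mathcal L)$.
Its action sets are the disjoint unions
\[
S_1=B\sqcup\Phi,\qquad S_2=\{\aout,\apay\}\sqcup B,\qquad S_3=\{\aout,\apay,\ain\}\sqcup\mathcal C .
\]
Here $\mathcal C$ is the following family of \emph{checks}, each a function $S_1\times B\to[-1,1]$:
\begin{align*}
c_{b'}(a,b)&=\tfrac12\ind{b=b'}-\ind{a=b'} &&(b'\in B),\\
c_f(a,b)&=\tfrac1{2|\Phi|}-\ind{a=f} &&(f\in\Phi),\\
c^\pm_Q(a,b)&=\pm Q_{ab}\text{ if }a\in B,\text{ and }0\text{ otherwise} &&(Q\in\mathcal Q).
\end{align*}
Let $\alpha_1$ and $\beta$ be distributions on $S_1$ and $B$.
All checks have nonpositive expectation under $\alpha_1\otimes\beta$ if and only if
\begin{equation}\label{eq:checks}
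\alpha_1(b)=\frac{\beta_b}2\ \ (b\in B),\qquad\alpha_1(f)=\frac1{2|\Phi|}\ \ (f\in\Phi),\qquad\beta^\top Q\beta=0\ \ (Q\in\mathcal Q).
\end{equation}
Indeed, the first two kinds of checks give lower bounds on the entries of $\alpha_1$.
These bounds sum to $1$, so they must all be equalities.
The expectation of $c_Q^\pm$ is then $\pm\frac12\beta^\top Q\beta$.

Define $(h_2,h_3)$ by the following table, in which player $2$ picks the row, player $3$ picks the column, and $a$ is the action of player $1$.
\[
\begin{array}{c|cccc}
 & \aout & \apay & \ain & c\in\mathcal C\\ \hline
\aout & (0,0) & (0,-1) & (0,-1) & (0,-1)\\
\apay & (-1,0) & (0,0) & (-1,-1) & (-1,-1)\\
b\in B & (-1,0) & (-1,-1) & (0,0) & (-1,c(a,b))
\end{array}
\]
The payoffs of $G(\mathcal L)$ are
\[
u_1(s)=\begin{cases}1&\text{if }s_2=s_3=\apay,\\ f_b&\text{if }s=(f,b,\ain),\ f\in\Phi,\ b\in B,\\ 0&\text{otherwise,}\end{cases}
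\qquad
\begin{aligned}u_2(s)&=h_2(s)+\ind{s_3=\ain},\\ u_3(s)&=h_3(s)+\ind{s_2\in B}.\end{aligned}
\]
They lie in $[-1,2]$.

For any $a\in S_1$, the profiles $(a,\aout,\aout)$ and $(a,\apay,\apay)$ are Nash equilibria, with payoffs $(0,0,0)$ and $(1,0,0)$.
Player $1$ never gets less than $0$, and players $2$ and $3$ each secure $0$ by playing $\aout$.
No player can get more than $0$ by deviating from $(a,\aout,\aout)$.
Hence $v=0$.

For $a,b\in B$, the profiles $(a,b,\ain)$ and $(a,\aout,\ain)$ pay $(0,1,1)$ and $(0,1,-1)$.
So $F^*$ contains $(0,0,0)$, $(1,0,0)$, $(0,1,1)$ and $(0,1,0)$, and the game is full.

\begin{lmm}\label{lmm:replies}
Players $2$ and $3$ are both best responding in a mixed profile $\alpha$ of $G(\mathcal L)$ if and only if one of the following holds:
\begin{enumerate}
\item both play $\aout$ with probability $1$;
\item both play $\apay$ with probability $1$;
\item player $3$ plays $\ain$ with probability $1$, and $\alpha_2$ is a distribution $\beta$ on $B$ such that~\eqref{eq:checks} holds.
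\end{enumerate}
\end{lmm}
\begin{proof}
For $j=2,3$, the difference $u_j-h_j$ does not depend on the action of player $j$, so best replies are determined by $h_j$.
In each listed case, the actions used by player $j$ have expected $h_j$ equal to $0$, and no action does better.

Conversely, suppose both are best responding.
Since $\aout$ yields $h_j=0$, every action that player $j$ uses has nonnegative expected $h_j$.
If player $2$ uses an action of $B$, this forces $\alpha_3(\ain)=1$, which in turn forces $\alpha_2(B)=1$.
No check may then be better than $\ain$ for player $3$, and this is~\eqref{eq:checks}.
If player $2$ uses $\apay$, then $\alpha_3(\apay)=1$, and hence $\alpha_2(\apay)=1$.
Otherwise player $2$ plays only $\aout$, to which $\aout$ is the unique best reply.
\end{proof}

\begin{prop}\label{prop:lock}
If $\mathcal L$ has a key, then $G(\mathcal L)$ satisfies both folk theorems.
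If it has none, then $E_n=N_n=\{0,1,\dots,n\}\times\{0\}\times\{0\}$ for all $n$.
\end{prop}
\begin{proof}
Suppose the probability vector $\beta$ is a key.
Choose integers $k_{f,b}$ with $f\cdot\beta=\sum_bk_{f,b}\beta_b$ for every $f\in\Phi$.
Take $e=(0,0,0)$ in Definition~\ref{def:group}, so that $(1,0,0)\in\Gamma$.
Define $w:S\to\Gamma$ by $w(f,b,\ain)=(-k_{f,b},0,0)$ for $f\in\Phi$ and $b\in B$, and $w=0$ elsewhere.

Let $\alpha_1$ be given by~\eqref{eq:checks}.
In $G(\mathcal L)+w$, every action of player $1$ earns $0$ against $(\beta,\ain)$.
By Lemma~\ref{lmm:replies}, $(\alpha_1,\beta,\ain)$ is therefore an equilibrium, and its payoff is $(0,1,1)$.
By~\eqref{eq:closed}, $(0,1,1)\in\Gamma$.
All three players are responsive, and Theorem~\ref{thm:general} applies.

Now suppose there is no key.
Concatenating the two stage equilibria above gives $\{0,\dots,n\}\times\{0\}\times\{0\}\subseteq E_n$.
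Since $0\le u_1\le1$, it remains to prove that $N_n\subseteq\Z\times\{0\}\times\{0\}$.
We use induction on $n$, starting from $N_0=\{0\}$.

Take a Nash equilibrium of the $(n+1)$-round game, with first-round profile $\alpha$.
After each profile $s$ that has positive probability under $\alpha$, the continuation is a Nash equilibrium of the $n$-round game.
By induction its payoff is $(k(s),0,0)$ with $k(s)\in\Z$.
So the total payoff of player $j\in\{2,3\}$ is $u_j(\alpha)$.
She could play a best reply to $\alpha_{-j}$ and then $\aout$ forever, earning at least $0$ after the first round.
Hence players $2$ and $3$ are best responding in $\alpha$, and Lemma~\ref{lmm:replies} applies.

In cases 1 and 2 of that lemma, $u_2(\alpha)=u_3(\alpha)=0$.
Let $a$ be any action in the support of $\alpha_1$.
The total payoff of player $1$ equals what she gets by starting with $a$, namely $k(a,\aout,\aout)$ or $1+k(a,\apay,\apay)$.
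This is an integer, as required.

In case 3, choose $b_0\in B$ with $\beta_{b_0}>0$.
By~\eqref{eq:checks}, the support of $\alpha_1$ contains $b_0$ and every $f\in\Phi$.
Player $1$ must be indifferent between these actions, so
\[
f\cdot\beta+\sum_{b:\,\beta_b>0}\beta_b\,k(f,b,\ain)=\sum_{b:\,\beta_b>0}\beta_b\,k(b_0,b,\ain)\qquad\text{for all }f\in\Phi .
\]
Thus $f\cdot\beta\in M(\beta)$ for all $f$.
Together with~\eqref{eq:checks}, this makes $\beta$ a key.
So case 3 does not occur.
\end{proof}

\subsection{From polynomials to locks}
Let $k,d\ge1$.
Let $B_0$ be the set of monomials of degree at most $d$ in $y_1,\dots,y_k$, and write $\circ$ for the constant monomial.
Let $P=\sum_{b\in B_0}P_b\,b$ have real coefficients.
Define linear forms by $Y_\circ(z)=z_\circ$ and $Y_b(z)=z_b/2$ for $b\in B_0\setminus\{\circ\}$.
Consider the quadratic forms
\begin{equation}\label{eq:quad}
Y_\circ Y_{y_jb}-Y_{y_j}Y_b\quad(1\le j\le k,\ 1\le\deg b<d),\qquad\qquad Y_\circ\sum_{b\in B_0}P_bY_b .
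\end{equation}
Suppose $z_\circ=1$, and put $y_j=Y_{y_j}(z)$.
By induction on the degree, the forms~\eqref{eq:quad} all vanish at $z$ if and only if
\begin{equation}\label{eq:root}
Y_b(z)=b(y)\ \text{ for all }b\in B_0,\qquad\text{and}\qquad P(y)=0 .
\end{equation}

We define two locks.
In both, each quadratic form is represented by a matrix, which is multiplied by a positive rational if necessary to bring its entries into $[-1,1]$.
Linear forms are identified with their coefficient vectors.
\begin{itemize}
\item $\mathcal L_P$ has index set $B_0$, the quadratic forms~\eqref{eq:quad}, and the linear forms $Y_b$ for $b\in B_0\setminus\{\circ\}$.
\item $\mathcal L'_P$ has index set $B=B_0\sqcup\{*\}$. Its quadratic forms are~\eqref{eq:quad} and $(z_*-\theta z_\circ)\sum_{b\in B}z_b$. Its linear forms are $Y_b$ and $\theta Y_b$ for $b\in B_0\setminus\{\circ\}$.
\end{itemize}
The coefficients of the linear forms are $0$, $1/2$ and $\theta/2$, all in $[0,1]$.

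Recall that a finitely generated subgroup $M$ of $\R$ is free, and that $|M/2M|=2^\rho$, where $\rho$ is its rank.

\begin{lmm}\label{lmm:rational}
$\mathcal L_P$ has a key if and only if $P$ has a zero in $D^k$.
\end{lmm}
\begin{proof}
Let $z$ be a key and put $M=M(z)\ne\{0\}$.
For $b\ne\circ$ we have $z_b=2Y_b(z)\in2M$, so $M/2M$ is generated by the class of $z_\circ$.
Hence $M$ has rank one and $z_\circ\notin2M$.
Write $M=\lambda\Z$ with $\lambda>0$.
Then $z_\circ$ is an odd positive multiple of $\lambda$, and each $Y_b(z)$ is a nonnegative multiple of $\lambda$.
After dividing $z$ by $z_\circ$, every $Y_b(z)$ lies in $D$, and~\eqref{eq:root} gives a zero of $P$ in $D^k$.

Conversely, let $y\in D^k$ be a zero of $P$.
Put $z_\circ=1$ and $z_b=2b(y)$ for $b\ne\circ$, so that~\eqref{eq:root} holds.
For $b\neq\circ$, write $b(y)=p/q$ with $p\in\N$ and $q$ odd.
Then $Y_b(z)=pz_\circ-\frac{q-1}{2}z_b\in M(z)$, so $z$ is a key.
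\end{proof}

\begin{lmm}\label{lmm:integer}
$\mathcal L'_P$ has a key if and only if $P$ has a zero in $\N^k$.
\end{lmm}
\begin{proof}
Let $z$ be a key and put $M=M(z)\ne\{0\}$.
The additional quadratic form gives $z_*=\theta z_\circ$.
As before, $z_b\in2M$ for $b\in B_0\setminus\{\circ\}$, so $M/2M$ is generated by the classes of $z_\circ$ and $z_*$.
If $z_\circ=0$, then $M=2M$, which is impossible.
We may thus rescale $z$ so that $z_\circ=1$ and $z_*=\theta$.
The group $M$ has rank at most two and contains $1$ and $\theta$, so $M\subseteq\Q+\Q\theta$.

Fix $b\in B_0\setminus\{\circ\}$ and write $Y_b(z)=p+q\theta$ with $p,q\in\Q$.
Then $\theta Y_b(z)=p\theta+q\theta^2$ lies in $M$.
Since $1,\theta,\theta^2$ are linearly independent over $\Q$, we get $q=0$.
So every coordinate of $z$ other than $z_*=\theta$ is rational, and therefore
\[
M\subseteq\Q+\Z\theta .
\]
Now $Y_b(z)$ is rational and $\theta Y_b(z)\in\Q+\Z\theta$, so $Y_b(z)$ is an integer.
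It is nonnegative, and~\eqref{eq:root} gives a zero of $P$ in $\N^k$.

Conversely, let $y\in\N^k$ be a zero of $P$.
Put $z_\circ=1$, $z_*=\theta$, and $z_b=2b(y)$ for the other $b$.
All the quadratic forms vanish.
Moreover $M(z)=\Z+\Z\theta$ contains each $b(y)$ and each $\theta b(y)$, so $z$ is a key.
\end{proof}

\subsection{Proofs of the main statements}
\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $G_P=G(\mathcal L_P)$ and $H_P=G(\mathcal L'_P)$.
Their payoffs are computable from $P$ and lie in the stated sets, and the numbers of actions depend only on $k$ and $d$.
We have seen that these games are full, that $v=0$, and that $(0,1,1)\in F^*$.
The two alternatives follow from Proposition~\ref{prop:lock} and Lemmas~\ref{lmm:rational} and~\ref{lmm:integer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undec}]
For a game of Theorem~\ref{thm:three} that is not open, $E_n/n$ and $N_n/n$ converge to a segment, so both folk theorems fail.

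Represent a complete recursively enumerable set as $\{t:\exists y\in\N^k,\ R(t,y)=0\}$, and let $d\ge1$ bound the degree of $R$.
The games $H_{R(t,\cdot)}$ all have the same numbers of actions.
Each folk theorem holds for $H_{R(t,\cdot)}$ exactly when $t$ belongs to the set.
Clearing denominators proves part 1.

In the open case, a set within distance $1/3$ of $E^*$ has a point with second coordinate at least $2/3$.
In the other case, all its points have second coordinate at most $1/3$.
This proves part 2.

For part 3, let $R\in\Z[x_1,\dots,x_l]$ have degree at most $d$, and define the integer polynomial
\[
P(y,y',y'')=\prod_{j=1}^l(1+y''_j)^d\cdot R\Bigl(\frac{y_1-y'_1}{1+y''_1},\dots,\frac{y_l-y'_l}{1+y''_l}\Bigr).
\]
A zero of $P$ in $D^{3l}$ gives a rational zero of $R$.
A rational zero of $R$ gives a zero of $P$ in $\N^{3l}\subseteq D^{3l}$.
So each folk theorem holds for $G_P$ exactly when $R$ has a rational zero.
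Clearing denominators makes the payoffs integers.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
Take $k=d=1$ and $P=y-t$, and let $G_t=G(\mathcal L_P)$.
The lock has $B=\{\circ,y\}$, the single linear form $z_y/2$, and the single quadratic form $z_\circ z_y/2-tz_\circ^2$, which needs no rescaling.
The players have $2+1$, $2+2$ and $3+5$ actions, and the payoffs are affine in $t$.
By Proposition~\ref{prop:lock} and Lemma~\ref{lmm:rational}, each folk theorem holds exactly when $t\in D$.
The set $D\cap[0,1]$ is infinite and contains no interval, so it is not semialgebraic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pub}]
Since $1/2\notin D$, the first assertion follows from Lemma~\ref{lmm:rational} and Proposition~\ref{prop:lock}.
For the second it suffices to treat two rounds, and then concatenate.

Let $\beta=(1/2,1/2)$, which solves the quadratic equation for $t=1/2$, and define $\alpha_1$ by~\eqref{eq:checks}.
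In the first round the players use $(\alpha_1,\beta,\ain)$.
In the second they play one of the stage equilibria $(a,\apay,\apay)$ and $(a,\aout,\aout)$, both of which give $0$ to players $2$ and $3$.
By Lemma~\ref{lmm:replies}, these two players have no profitable deviation, and each earns a total of $1$.

With public randomization, select $(a,\apay,\apay)$ with probability $1-u_1(s)$ after the realized profile $s$.
Player $1$ then expects a total of $1$ from every first-round action.
With observable mixtures, select it exactly when player $1$ has used $\alpha_1$.
A deviation then gains her at most $1/2$ and costs her $1$.
In both cases the profile is subgame perfect.
\end{proof}

\end{document}
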